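\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\cinf}{c_\infty}
\newcommand{\cLM}{c_{\mathrm{LM}}}
\newcommand{\muo}{\mu^\circ}
\DeclareMathOperator{\catlim}{catlim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\gr}{gr}

\title{Asymptotic Lech Bounds and Moving Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

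\begin{abstract}
The asymptotic Lech constant $\cinf(R)$ of a Noetherian local ring of
dimension $d>0$ is the upper limit of $e_R(I)/(d!\,\ell(R/I))$ as the
colength of $I$ tends to infinity. Chen and Liu proved that
$\cinf(R)=1$ when $\widehat R$ has isolated singularities, as conjectured
by Huneke, Ma, Quy, and Smirnov. We give a short proof, valid in every
characteristic and for every residue field. It is an induction on
colength in which $I$ is replaced by $I:y$, with $y$ chosen according
to $I$. The same argument proves the hypersurface-section inequality of
Chen and Liu under weaker hypotheses, and shows that every $R$ satisfies
\[
 \cinf(R)\leq\sup_{P\neq\widehat\m}e(\widehat R_P).
\]
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The asymptotic Lech constant}

Let $(R,\m)$ be a Noetherian local ring of dimension $d$. Lech's
inequality \cite[Theorem~3]{Lech} states that every $\m$-primary ideal
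$I$ satisfies
\begin{equation}\label{eq:lech}
 e_R(I)\leq d!\,e(R)\,\ell(R/I).
\end{equation}
For $d>0$, the best coefficient for ideals of large colength is
\[
 \cinf(R):=\lim_{N\to\infty}\
 \sup_{\substack{\sqrt I=\m\\ \ell(R/I)>N}}
 \frac{e_R(I)}{d!\,\ell(R/I)}.
\]
The ideals $\m^n$ show that $\cinf(R)\geq1$. Huneke, Ma, Quy, and Smirnov
\cite[Conjecture~1.2(a)]{HMQS} predicted equality for isolated
singularities. They established it in dimension one, and in
characteristic $p>0$ when the residue field is perfect. The general case
is the main theorem of Chen and Liu \cite{CL}, and our purpose is to give
a simpler proof of it.

\begin{theorem}[Chen--Liu]\label{thm:main}
Let $(R,\m)$ be a Noetherian local ring of dimension $d\geq1$ whose
completion is regular at every nonmaximal prime. Then $\cinf(R)=1$.
That is, given $\eps>0$, all $\m$-primary ideals $I$ of sufficiently
large colength satisfy $e_R(I)\leq d!(1+\eps)\,\ell(R/I)$.
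\end{theorem}

\subsection{Hypersurface sections and the punctured spectrum}

As in \cite{CL}, the induction on dimension rests on a comparison between
$R$ and a hypersurface section. Write
\[
 \muo(R):=\sup\{e(R_P):P\in\Spec R,\ P\neq\m\},
\]
and put $\cinf(R)=\muo(R)=0$ when $R$ is Artinian.

\begin{theorem}\label{thm:recurrence}
Let $(R,\m)$ be an excellent local ring of dimension $d\geq1$, and let
$x\in\m$ be such that $S=R/xR$ has dimension $d-1$. Then
\[
 \cinf(R)\leq\max\{\cinf(S),\muo(R)\}.
\]
\end{theorem}

Chen and Liu prove this when $d\geq2$, $x$ is a nonzerodivisor, and $R$
is complete, reduced, equidimensional, and Cohen--Macaulay on the
punctured spectrum, with infinite residue field. Without these
hypotheses, the inequality can be applied repeatedly to the generic
hyperplane section, down to dimension zero. This gives the following
bound.

\begin{theorem}\label{thm:punctured}
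Every Noetherian local ring $R$ satisfies $\cinf(R)\leq\muo(\widehat R)$.
\end{theorem}

Theorem~\ref{thm:main} is the case $\muo(\widehat R)=1$. The Bertini-flag
bounds of \cite{CL} also follow, since each of them is at least
$\muo(R)$.

\subsection{Attainment of the Lech--Mumford constant}

For $d>0$, let $\cLM(R)$ be the supremum of $e_R(I)/(d!\,\ell(R/I))$ over
all $\m$-primary ideals. The next statement contains the attainment
conjecture of Ma and Smirnov \cite[Conjecture~3.3.1]{MS}, which was
settled in \cite{CL}.

\begin{corollary}\label{cor:attainment}
If $\dim R>0$ and $\cLM(R)>\muo(\widehat R)$, then some $\m$-primary
ideal attains $\cLM(R)$.
\end{corollary}

\subsection{Outline of the proof of Theorem~\ref{thm:recurrence}}

Fix $\lambda>\max\{\cinf(S),\muo(R)\}$. Call $y\in\m$ \emph{good} for an
$\m$-primary ideal $I$ if
\begin{equation}\label{eq:good}
 \dim R/yR=d-1
 \quad\text{and}\quad
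 e_{R/yR}(I)\leq\lambda\,(d-1)!\,\ell(R/(I,y)).
\end{equation}
By an inequality from \cite{HMQS}, passing from $I:y$ to $I$ for such a
$y$ raises the multiplicity by at most $\lambda\,d!$ times the gain in
colength. It therefore suffices to find a good element for every ideal of
large colength.

If $\ell(R/(I,x))$ is large, then $x$ is good. A sequence of ideals with
$\ell(R/I_n)$ tending to infinity and $\ell(R/(I_n,x))$ bounded has a
curve as its limit in the catapower of $R$. We take a hypersurface with
high order of contact with one branch of this curve. Lech's inequality at
the generic point of the branch then gives an inequality between two
finite colengths. This inequality transfers back to $R$ and supplies a
good element for almost all $I_n$.

Several of these ideas come from \cite{CL}: the division according to the
size of $\ell(R/(I,x))$, the limiting curve in the catapower, the use of
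Lech's inequality and of reductions at its generic points, and
perturbations of the form $f+z^m$. There the colon is always taken by the
fixed element $x$, so one must bound the drops
$e_R(I:x^j)-e_R(I:x^{j+1})$ along long stretches of the colon filtration.
The new step here is to take the colon by the perturbed element itself.
This removes the constant blocks, mixed multiplicities, $(FC)$-sequences,
compatible general elements, and branch valuations of
\cite[\S\S3--6]{CL}. We also need neither a local Bertini theorem nor a
separate treatment of dimension one. No result of \cite{CL} is used.
Apart from textbook material, the inputs are \eqref{eq:lech} and the
general properties of catapowers recalled in Section~\ref{sec:catapower}.

\subsection{Notation and conventions}

Rings other than ultraproducts are Noetherian. We write $\ell$ for length
and $(I,y)$ for $I+(y)$. If $B$ is a quotient or a localization of $A$
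and $I\subseteq A$, then $e_B(I)$ is the Hilbert--Samuel multiplicity of
$IB$. The multiplicity of the maximal ideal of $B$ is $e(B)$. The unit
ideal has multiplicity zero, and a proper ideal of an Artinian local ring
$B$ has multiplicity $\ell(B)$.

\section{Reductions and generic sections}

\subsection{Preliminary results}

We use four standard facts.

\begin{enumerate}
\item[(F1)] A system of parameters $b_1,\dots,b_h$ of a local ring $B$
satisfies
\[
 e_B((b_1,\dots,b_h))
 =\lim_{s\to\infty}\frac{\ell(B/(b_1^s,\dots,b_h^s))}{s^h}
 \leq\ell(B/(b_1,\dots,b_h))
\]
\cite[Theorems~14.10 and~14.12]{Mat}.

\item[(F2)] In a local ring with infinite residue field, an ideal primary
to the maximal ideal has a reduction generated by a system of parameters.
A reduction has the same multiplicity as the ideal
\cite[Theorems~14.13 and~14.14]{Mat}.

\item[(F3)] If an ideal $J$ lies in none of finitely many given primes,
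then every coset $b+J$ has an element outside all of them
\cite[Theorem~124]{Kap}.

\item[(F4)] Let $(A,\n)$ be local, let $\dim A/\fc=1$, and let $(\fc,y)$
be $\n$-primary. Then \cite[Lemma~A.2.7]{Ful}
\[
 \ell(A/(\fc,y))=\ell(0:_{A/\fc}y)+
 \sum_{\p\in\Min(\fc)}\ell(A_\p/\fc A_\p)\,\ell(A/(\p,y)).
\]
\end{enumerate}

\begin{lemma}\label{lem:flat}
If $A\to B$ is a flat local homomorphism with regular closed fibre, then
$e(B)\leq e(A)$.
\end{lemma}

\begin{proof}
Let $v$ be the dimension of the closed fibre. Then $\dim B=\dim A+v$, and
$\m_B$ is generated by $\m_A$ and $v$ further elements. So $\gr_{\m_B}B$
is a graded quotient of
\[
 (\gr_{\m_A}A\otimes_{A/\m_A}B/\m_B)[T_1,\dots,T_v].
\]
This standard graded algebra has the same dimension as $B$ and has
multiplicity $e(A)$.
\end{proof}

\subsection{Generic sections}

The classical generic hyperplane section takes the place of a Bertini
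theorem.

\begin{lemma}\label{lem:generic}
Let $(R,\m)$ be an excellent local ring of dimension $d\geq1$, with
$\m=(z_1,\dots,z_r)$. Put
\[
 R'=R[T_1,\dots,T_r]_{\m R[T]},\qquad
 x=z_1T_1+\dots+z_rT_r,\qquad S=R'/xR'.
\]
Then $R'$ and $S$ are excellent local rings of dimensions $d$ and $d-1$,
and
\[
 \cinf(R)\leq\cinf(R'),\qquad \max\{\muo(R'),\muo(S)\}\leq\muo(R).
\]
\end{lemma}

\begin{proof}
Both rings are essentially of finite type over $R$, hence excellent. The
map $R\to R'$ is flat and $\m R'$ is the maximal ideal, so dimension,
colengths, and multiplicities are preserved. This gives the first
inequality. The minimal primes of $R'$ are the ideals $PR'$ with $P$
minimal in $R$. None contains $x$, because $P\neq\m$. Thus $\dim S=d-1$.

A nonmaximal prime $Q$ of $R'$ or of $S$ misses some $z_i$, so its
contraction $P$ to $R$ is not $\m$. After inverting $z_i$, both $R[T]$
and $R[T]/(x)$ are polynomial rings over $R[1/z_i]$. The local ring at
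$Q$ is therefore flat over $R_P$ with regular closed fibre, and its
multiplicity is at most $e(R_P)$ by Lemma~\ref{lem:flat}.
\end{proof}

\section{Colon ideals and curve sections}

\subsection{The colon inequality}

The multiplicity bound below is due to Huneke, Ma, Quy, and Smirnov
\cite[Lemma~5.1]{HMQS}. We include a proof.

\begin{lemma}\label{lem:colon}
Let $(R,\m)$ be local of dimension $d\geq1$, let $I$ be $\m$-primary, and
let $y\in\m$ satisfy $\dim R/yR=d-1$. Then
\[
 \ell(R/I)=\ell(R/(I:y))+\ell(R/(I,y)),\qquad
 e_R(I)\leq e_R(I:y)+d\,e_{R/yR}(I).
\]
\end{lemma}

\begin{proof}
The equality comes from the exact sequence
\[
 0\to R/(I:y)\xrightarrow{\ y\ }R/I\to R/(I,y)\to0.
\]
Apply it to $I^n$ and $y^n$. We have $(I:y)^n\subseteq I^n:y^n$, and the
powers of $y$ filter $R/(I^n,y^n)$ by $n$ quotients of $R/(I^n,y)$. Hence
\[
 \ell(R/I^n)\leq\ell(R/(I:y)^n)+n\,\ell(R/(I^n,y)).
\]
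Multiply by $d!/n^d$ and let $n\to\infty$.
\end{proof}

\subsection{Sections with high contact along a curve}

The next lemma concerns one ideal in one ring. It provides the analogue
of a good element for the ideal of a curve.

\begin{lemma}\label{lem:curve}
Let $(A,\n)$ be local of dimension $d$, let $L$ be an ideal with
$\dim A/L=1$, let $\q$ be a minimal prime of $L$, and let
$\lambda>e(A_\q)$. Then there are $b_1,\dots,b_{d-1}\in L$, $y\in\n$, and
$s\geq1$ such that
\begin{equation}\label{eq:curve}
 \ell(A/(b_1^s,\dots,b_{d-1}^s,y))
 \leq\lambda\,(d-1)!\,s^{d-1}\,\ell(A/(L,y))<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Put $B=A_\q$ and $h=\dim B\leq d-1$. The domain $A/\q$ is not a field, so
the residue field of $B$ is infinite.

\emph{Choice of the $b_i$.} By (F2), choose $b_1,\dots,b_h\in L$
generating a reduction of $LB$, and put $b_i=0$ for $h<i\leq d-1$. By
Nakayama's lemma, $b_1,\dots,b_h$ still generate a reduction after we add
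elements of $\q L$ to them. Since $\dim A/\q L=1$, no prime $\p$ with
$\dim A/\p\geq2$ contains $\q L$. Using (F3), we may thus modify
$b_1,\dots,b_{d-1}$ in turn by elements of $\q L$ so that $b_i$ avoids
every minimal prime $\p$ of $(b_1,\dots,b_{i-1})$ with $\dim A/\p\geq2$.
Then $\dim A/(b_1,\dots,b_i)\leq d-i$ for $i\leq d-1$. As the $b_i$ lie
in $L$, we get $\dim A/(b_1,\dots,b_{d-1})=1$.

\emph{Choice of $s$.} By (F1) and Lech's inequality in $B$,
\[
 \lim_{s\to\infty}\frac{\ell(B/(b_1^s,\dots,b_h^s))}{s^h}
 =e_B(L)<\lambda\,h!\,\ell(B/LB).
\]
Since $h\leq d-1$, we can fix $s$ so that the ideal
$\fa=(b_1^s,\dots,b_{d-1}^s)\subseteq A$ satisfies
\begin{equation}\label{eq:generic-point}
 \ell(B/\fa B)<\lambda\,(d-1)!\,s^{d-1}\,\ell(B/LB).
\end{equation}

\emph{Choice of $y$.} The ring $A/\fa$ is one-dimensional, so $\q$ is a
minimal prime of $\fa$. Let $\p_1,\dots,\p_r$ be the others. Choose
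$f\in\q$ outside all the $\p_j$, choose $z\in\n\setminus\q$, and put
$y_m=f+z^m$ for $m\geq1$. Then
\[
 u_m:=\ell(A/(\q,y_m))=\ell(A/(\q,z^m))
\]
is finite and tends to infinity with $m$. On the other hand, each
$\p_j+\n f$ is $\n$-primary and so contains $z^m$ for large $m$. For such
$m$, the element $y_m$ is a unit multiple of $f$ modulo $\p_j$, and
$(\p_j,y_m)=(\p_j,f)$ does not depend on $m$.

For large $m$, the ideals $(\fa,y_m)\subseteq(L,y_m)$ are therefore
$\n$-primary, and $0:_{A/\fa}y_m$ lies in the finite-length module
$H^0_\n(A/\fa)$. Applying (F4) to $\fa$ and to $L$ gives
\[
 \ell(A/(\fa,y_m))\leq\ell(B/\fa B)\,u_m+c,\qquad
 \ell(A/(L,y_m))\geq\ell(B/LB)\,u_m,
\]
with $c$ independent of $m$. Since \eqref{eq:generic-point} is strict and
$u_m\to\infty$, the element $y=y_m$ satisfies \eqref{eq:curve} for
large $m$.
\end{proof}

\section{The catapower construction}\label{sec:catapower}

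Let $(R,\m,k)$ be an excellent local ring and let $\cU$ be a nonprincipal
ultrafilter on $\mathbb N$. ``Almost all $n$'' means all $n$ in some
member of $\cU$. With $R^*=\prod_\cU R$, the \emph{catapower} of $R$ is
\[
 R_\#=R^*\Big/\bigcap_{t\geq1}\m^tR^*.
\]
We quote two facts from Schoutens
\cite[Theorems~8.1.4 and~8.1.15, Corollary~8.1.16]{Sch}.

\begin{enumerate}
\item[(C1)] The ring $R_\#$ is Noetherian local, with maximal ideal
$\m R_\#$ and residue field $\prod_\cU k$.
\item[(C2)] The diagonal map $R\to R_\#$ is regular, that is, flat with
geometrically regular fibres.
\end{enumerate}
In particular, $\dim R_\#=\dim R$. Excellence enters only in (C2):
the field $\prod_\cU k$ is separable over $k$, so the flat map
$R\to R_\#$ is formally smooth, and hence regular by Andr\'e's theorem
\cite{An}.

For ideals $J_n\subseteq R$, let $\catlim J_n$ be the image of
$\prod_\cU J_n$ in $R_\#$. This operation commutes with finite sums, and
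$\catlim(y_nR)=yR_\#$ when the sequence $(y_n)$ represents $y$. The
following transfer principle is standard; compare
\cite[Proposition~2.4.17]{Sch}.

\begin{lemma}\label{lem:transfer}
Let $J=\catlim J_n$ and let $r\geq0$ be an integer. Then
$\ell(R_\#/J)=r$ if and only if $\ell(R/J_n)=r$ for almost all $n$.
\end{lemma}

\begin{proof}
An ideal $\fc$ of a local ring $(A,\n)$ has colength $r$ if and only if
$\fc+\n^{r+1}$ does. Indeed, either condition gives
$\n^r\subseteq\fc+\n^{r+1}$, and then $\n^r\subseteq\fc$ by Nakayama's
lemma. We may thus assume that every $J_n$ contains $\m^{r+1}$. Then
$R_\#/J=\prod_\cU R/J_n$. The lengths $\ell(R/J_n)$ are now bounded, so
they take a single value for almost all $n$. The ultraproduct of
composition series of that length has all its factors isomorphic to
$\prod_\cU k$, so it is a composition series of $R_\#/J$.
\end{proof}

\section{Uniform choice of sections}

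Let $R$, $x$, and $S$ be as in Theorem~\ref{thm:recurrence}. We may
assume that $\muo(R)$ is finite. Fix $\lambda>\max\{\cinf(S),\muo(R)\}$,
and define good elements by \eqref{eq:good}.

\begin{proposition}\label{prop:good}
There is an integer $N\geq1$ such that every $\m$-primary ideal of
colength greater than $N$ has a good element.
\end{proposition}

\begin{proof}
Otherwise there are $\m$-primary ideals $I_n$, with $\ell(R/I_n)>n$, that
have no good element. In particular, $x$ is good for none of them, so the
lengths $\ell(R/(I_n,x))=\ell(S/I_nS)$ are bounded. For $d\geq2$ this
follows from $\lambda>\cinf(S)$, and for $d=1$ the ring $S$ is Artinian.

Put $L=\catlim I_n$. By Lemma~\ref{lem:transfer}, $R_\#/L$ has infinite
length and $R_\#/(L,x)$ has finite length. Thus $\dim R_\#/L=1$. Let $\q$
be a minimal prime of $L$. By (C1), the prime $P=\q\cap R$ is not $\m$.
By (C2) and Lemma~\ref{lem:flat},
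\[
 e((R_\#)_\q)\leq e(R_P)\leq\muo(R)<\lambda.
\]
Lemma~\ref{lem:curve}, applied in $A=R_\#$, now gives
$b_1,\dots,b_{d-1}\in L$, $y\in\m R_\#$, and $s\geq1$ satisfying
\eqref{eq:curve}.

Represent $b_i$ by a sequence $b_{i,n}\in I_n$ and $y$ by a sequence
$y_n\in\m$. Put $\fa_n=(b_{1,n}^s,\dots,b_{d-1,n}^s)\subseteq I_n^s$.
Both colengths in \eqref{eq:curve} are finite, so
Lemma~\ref{lem:transfer} shows that, for almost all $n$,
\[
 \ell(R/(\fa_n,y_n))
 \leq\lambda\,(d-1)!\,s^{d-1}\,\ell(R/(I_n,y_n))<\infty.
\]
For such an $n$, the ring $S_n=R/y_nR$ has dimension $d-1$, and
$\fa_nS_n$ is generated by a system of parameters. By (F1),
\[
 s^{d-1}e_{S_n}(I_n)=e_{S_n}(I_n^s)\leq e_{S_n}(\fa_n)
 \leq\ell(R/(\fa_n,y_n)).
\]
The last two displays say that $y_n$ is good for $I_n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recurrence}]
Take $N$ from Proposition~\ref{prop:good} and put $C=e_R(\m^N)$. We show,
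by induction on $\ell(R/I)$, that every ideal $I$ of finite colength
satisfies
\begin{equation}\label{eq:linear}
 e_R(I)\leq\lambda\,d!\,\ell(R/I)+C.
\end{equation}
If $\ell(R/I)\leq N$, then $\m^N\subseteq I$ and $e_R(I)\leq C$.
Otherwise $I$ has a good element $y$. Since $(I,y)$ is a proper ideal,
$I:y$ has smaller colength than $I$. Lemma~\ref{lem:colon} and the
induction hypothesis give
\begin{align*}
 e_R(I)&\leq e_R(I:y)+d\,e_{R/yR}(I)\\
 &\leq\lambda\,d!\,\ell(R/(I:y))+C+\lambda\,d!\,\ell(R/(I,y))
 =\lambda\,d!\,\ell(R/I)+C.
\end{align*}
This proves \eqref{eq:linear}, and so $\cinf(R)\leq\lambda$. Now let
$\lambda$ decrease to $\max\{\cinf(S),\muo(R)\}$.
\end{proof}

\section{Applications}

\begin{proof}[Proof of Theorem~\ref{thm:punctured}]
Completion preserves colengths and multiplicities, and $\widehat R$ is
excellent. It is therefore enough to show that $\cinf(R)\leq\muo(R)$ for
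every excellent local ring $R$. We use induction on $d=\dim R$. For $d=0$
both sides are zero. For $d\geq1$, take $R'$ and $S$ from
Lemma~\ref{lem:generic}. That lemma, Theorem~\ref{thm:recurrence} for
$R'$, and the induction hypothesis for $S$ give
\[
 \cinf(R)\leq\cinf(R')\leq\max\{\cinf(S),\muo(R')\}
 \leq\max\{\muo(S),\muo(R')\}\leq\muo(R).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Regular local rings have multiplicity one, so $\muo(\widehat R)=1$.
Theorem~\ref{thm:punctured} gives $\cinf(R)\leq1$, and the powers of $\m$
give the reverse inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:attainment}]
We follow the deduction in \cite[\S7]{CL}. Choose $\lambda$ strictly
between $\muo(\widehat R)$ and $\cLM(R)$. By Theorem~\ref{thm:punctured},
the ideals whose ratio exceeds $\lambda$ have bounded colength, and by
\eqref{eq:lech} they have bounded multiplicity. They give only finitely
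many ratios, and the largest of these is $\cLM(R)$.
\end{proof}

\end{document}
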